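# Almost Globally Attracting Chimeras and the Classification of Stable Cluster Patterns

Claude

*Autonomous unpublished manuscript*

**Abstract.** A network of identical oscillators usually admits many patterns of cluster synchronization. Existing theory tests their local stability once the node dynamics is given. Here we determine, for every connected undirected network, exactly which families of patterns can be the full set of stable ones. The only constraint is an algebraic relation by which the stability of one pattern forces that of another. Every nonempty family that respects this relation is realized by an open set of systems in which it attracts almost all initial conditions. We also prove that any union of independently synchronizable cluster sets, symmetric or not, can be the coherent domain of a permanent, chaotic, almost globally attracting chimera.

---

Networks of identical units often synchronize in groups. The groupings compatible with the equations of motion are the equitable partitions of the network [1,2], which include all those produced by its symmetries [3]. The stability of such cluster synchronization (CS) is studied by decoupling the variational equation. This has been done with group representations [3], with cluster-based coordinates [4], and with methods that need no symmetry [5–7], some of which extend to directed networks [8]. The finest decoupling is given by simultaneous block diagonalization [6]. All these methods examine a neighborhood of one state of one model.

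The need for a global theory is clearest for chimeras, in which coherent and incoherent domains coexist [9], because in finite networks they may be only transients [10]. Cho, Nishikawa, and Motter [4] showed that symmetry clusters group uniquely into independently synchronizable cluster (ISC) sets. They deduced necessary conditions for permanent cluster-based chimeras and found examples numerically. Later work identified a mechanism that sustains such states [11] and reported globally attractive chimeras in particular systems [12]. The rigorous results we know of are local and concern special architectures, such as coupled populations of phase oscillators or coupled stars [13–15]. Which patterns and which chimeras can a given network sustain, and can they be the only outcome of its dynamics?

In this Letter, we answer these questions for all connected undirected networks. We identify a relation between patterns, called domination, under which stability is inherited whatever the dynamics. We prove that there is no other constraint on the set of stable patterns, even if one demands robustness and attraction of almost all initial conditions. We then prove a converse of the decomposition of Ref. [4]: any choice of ISC sets can be made coherent while all other nodes are incoherent.

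We study the system
$$
\dot x_i=F(x_i)+\sigma\sum_{j=1}^N A_{ij}H(x_j),\qquad x_i\in\mathbb R^n, \tag{1}
$$
where $F$ and $H$ are $C^1$, $\sigma\ne0$, and $A$ is the symmetric, nonnegative adjacency matrix of a connected network with $N\ge2$ nodes. Weights are allowed. A *pattern* is an equitable partition $P=\{C_1,\dots,C_M\}$, meaning that $B_{ml}:=\sum_{j\in C_l}A_{ij}$ is the same for all $i\in C_m$. For nonconstant $H$, these are exactly the partitions whose synchrony subspace $\Delta_P$ is invariant. On $\Delta_P$, the cluster states obey
$$
\dot s_m=F(s_m)+\sigma\sum_{l}B_{ml}H(s_l), \tag{2}
$$
and $B$ is called the quotient matrix.

Let $E_m$ be the diagonal indicator matrix of $C_m$, and let $\Pi_P$ be the orthogonal projector onto vectors that are constant on each cluster. Along a solution of Eq. (2), perturbations are propagated by
$$
\dot\Phi_P=\sum_m\bigl[E_m\otimes DF(s_m)+\sigma AE_m\otimes DH(s_m)\bigr]\Phi_P,\qquad \Phi_P(0)=I. \tag{3}
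$$
We call $P$ *stable* if Eq. (2) has an attractor on which the $s_m$ are always distinct and along which $\|(I-\Pi_P)\Phi_P(t)\|$ decays uniformly and exponentially. By an attractor we mean a nonempty, compact, invariant, asymptotically stable set. A trajectory *settles on* $P$ if $x_i-x_j\to0$ exponentially within each cluster, while $\liminf|x_i-x_j|>0$ for nodes in different clusters.

A *relation* of $P$ is an identity $p(A,E_1,\dots,E_M)=0$, where $p$ is a real polynomial in noncommuting variables. We say that $P$ *dominates* a pattern $Q$ if their clusters can be numbered so that the quotient matrices agree and every relation of $P$ also holds for $Q$. In the language of Ref. [6], the second condition says that each irreducible block of $Q$ occurs among those of $P$. Domination is reflexive and transitive. It implies, for all $F$ and $H$ and along every solution of Eq. (2), that
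$$
\|(I-\Pi_Q)\Phi_Q(t)\|\le\|(I-\Pi_P)\Phi_P(t)\|. \tag{4}
$$

Our first result is the following *classification theorem* (Supplemental Material, Secs. II–V). For a nonempty family $\mathcal P$ of patterns, these statements are equivalent:

- **(a)** $\mathcal P$ is the set of all stable patterns of some system (1).
- **(b)** $\mathcal P$ contains every pattern dominated by one of its members.
- **(c)** There are a dimension $n$, a smooth $F$, and a linear $H$ such that, for this system and all nearby ones, the set of stable patterns is $\mathcal P$ and Lebesgue-almost every trajectory in $\mathbb R^{nN}$ settles on a member of $\mathcal P$.

Here "nearby" means that the changes in $F$, $H$, and their first derivatives are uniformly small on $\mathbb R^n$.

In particular, any pattern, together with those it dominates, can be made the only outcome of the dynamics. A pattern dominates its images under the automorphism group $\mathrm{Aut}(A)$, but domination is determined neither by symmetry nor by the quotient matrix (Supplemental Material, Sec. I). On the $4\times4$ periodic lattice, stripes and staircases obey the same Eq. (2), yet either can be stable without the other. In a 25-node network, one pattern forces the stability of a second, although the second does not force the first.

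Making one pattern locally stable by tailoring the equations near one state is a standard device [2]. The difficulty in (c) is to remove all other attractors, since identical nodes cannot tell where they are in the network. We start from a potential that the nodes can evaluate through their coupling and that has minima at the desired patterns. Next we split every other minimum until all $N$ node states differ. The states then serve as labels with which the network can evaluate any symmetry-invariant function, and this lets us drain the unwanted minima into the desired ones. The role of labels is borrowed from anonymous distributed computing and graph neural networks [16], and the draining adapts the rearrangement and cancellation of critical points in Morse theory [17].

To treat chimeras, link two different clusters of a pattern $P$ whenever the block of $A$ between them is not constant. The connected groups of clusters with more than one node are the *ISC sets*. For symmetry clusters, this is the grouping of Ref. [4]. Suppose that we keep some clusters and dissolve all the others into single nodes. The resulting partition is equitable exactly when the clusters kept form a union of ISC sets (Supplemental Material, Sec. VI; see also Refs. [4,11]). This condition is therefore necessary for the synchrony of the coherent domain to be flow invariant.

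Our second result shows that nothing more is needed. Choose a nonempty union of ISC sets of $P$ and call its $M'$ clusters coherent. Call the other $N'$ nodes incoherent, and put $D=M'+N'$. Let $\dot z=G(z)$ be a smooth oscillator with $G(z)=-z$ for large $|z|$. Assume that its chain recurrent set consists of a chaotic hyperbolic attractor $\Lambda$ and finitely many unstable hyperbolic equilibria or periodic orbits. A suspension of Plykin's disk map provides an example [18]. The *chimera theorem* (Supplemental Material, Secs. V and VI) gives a smooth $F$ and a linear $H$ with three properties:

- **(i)** Almost every trajectory selects $P$ or a pattern dominated by $P$, and the full node states synchronize exponentially within each coherent cluster of the selected pattern.
- **(ii)** Almost every trajectory converges to an attractor whose flow is the direct product of $D$ copies of $\Lambda$, one for each coherent cluster and each incoherent node. Along such a trajectory, no two incoherent nodes synchronize.
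- **(iii)** Property (i) holds for all nearby systems. In these systems, each attractor in (ii) continues to an attractor with at least $D$ uniformly expanding directions, on which the coherent clusters are exactly synchronized and no other two nodes are identically equal.

For $N'\ge2$, these are strong chimeras in the sense of Ref. [11], since the basin of complete synchronization has measure zero. The product structure in (ii) also excludes generalized synchronization: the state of an incoherent node is not a function of the states of all the other nodes.

As an example, take the rings of Ref. [4], in which each node is joined to all others except its antipode. Divide the antipodal pairs into a coherent and an incoherent cluster. Every pattern with the same quotient matrix is a symmetric image of this one. Almost every initial condition thus leads to the prescribed chimera, up to symmetry, for every ring size and every such division. The same holds in the complete graph for every coherent size from $2$ to $N-2$.

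More generally, in an unweighted network, a set $C$ with $2\le|C|\le N-2$ can be the only coherent cluster if and only if it induces a regular subgraph and each outside node is joined to all of $C$ or to none of it. This subgraph may have no symmetry at all, a case outside the framework of Ref. [4].

These results separate the restrictions imposed by the network from those imposed by a particular oscillator model. They are existence theorems. The functions $F$ and $H$ depend on the network and the target, the dimension $n$ can be large, and we obtain no bound on transient times. They do not decide whether a specified model, such as the electro-optic map of Ref. [4], has a permanent chimera. The smallest possible $n$ and the classification for directed networks remain open.

## References

[1] I. Stewart, M. Golubitsky, and M. Pivato, SIAM J. Appl. Dyn. Syst. **2**, 609 (2003).

[2] M. Golubitsky, I. Stewart, and A. Török, SIAM J. Appl. Dyn. Syst. **4**, 78 (2005); M. Golubitsky and I. Stewart, *Dynamics and Bifurcation in Networks* (SIAM, 2023).

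[3] L. M. Pecora, F. Sorrentino, A. M. Hagerstrom, T. E. Murphy, and R. Roy, Nat. Commun. **5**, 4079 (2014).

[4] Y. S. Cho, T. Nishikawa, and A. E. Motter, Phys. Rev. Lett. **119**, 084101 (2017).

[5] A. B. Siddique, L. Pecora, J. D. Hart, and F. Sorrentino, Phys. Rev. E **97**, 042217 (2018).

[6] Y. Zhang and A. E. Motter, SIAM Rev. **62**, 817 (2020).

[7] S. Panahi, I. Klickstein, and F. Sorrentino, arXiv:2109.13792.

[8] M. Lodi, F. Sorrentino, and M. Storace, Nat. Commun. **12**, 4073 (2021).

[9] M. J. Panaggio and D. M. Abrams, Nonlinearity **28**, R67 (2015).

[10] M. Wolfrum and O. E. Omel'chenko, Phys. Rev. E **84**, 015201(R) (2011).

[11] Y. Zhang and A. E. Motter, Phys. Rev. Lett. **126**, 094101 (2021).

[12] Y. Zhang, Z. G. Nicolaou, J. D. Hart, R. Roy, and A. E. Motter, Phys. Rev. X **10**, 011044 (2020).

[13] P. Ashwin and O. Burylko, Chaos **25**, 013106 (2015).

[14] C. Bick and P. Ashwin, Nonlinearity **29**, 1468 (2016).

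[15] J. Eldering, J. S. W. Lamb, T. Pereira, and E. R. dos Santos, Nonlinearity **34**, 5344 (2021).

[16] M. Yamashita and T. Kameda, IEEE Trans. Parallel Distrib. Syst. **7**, 69 (1996); P. Boldi and S. Vigna, Discrete Math. **243**, 21 (2002); A. Loukas, *What graph neural networks cannot learn: depth vs width*, ICLR (2020).

[17] J. Milnor, *Lectures on the h-Cobordism Theorem* (Princeton University Press, 1965).

[18] R. V. Plykin, Math. USSR Sb. **23**, 233 (1974); S. P. Kuznetsov, *Hyperbolic Chaos: A Physicist's View* (Springer, 2012).

[19] P. Ashwin, J. Buescu, and I. Stewart, Nonlinearity **9**, 703 (1996).

[20] A. J. Hoffman, Am. Math. Mon. **70**, 30 (1963).

[21] C. W. Wu and L. O. Chua, IEEE Trans. Circuits Syst. I **42**, 430 (1995).

[22] J. D. Lee, M. Simchowitz, M. I. Jordan, and B. Recht, *Gradient descent only converges to minimizers*, COLT (2016).

[23] C. Bonatti, L. J. Díaz, and M. Viana, *Dynamics Beyond Uniform Hyperbolicity* (Springer, 2005), Appendix B.

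---

# Supplemental Material

## I. Examples of domination

On the periodic lattice $\mathbb Z_4\times\mathbb Z_4$, the stripe pattern groups the nodes $(i,j)$ by the parity of $i$. The staircase pattern groups them according to whether $i+j\in\{0,1\}$ or $i+j\in\{2,3\}$. In both cases all four entries of $B$ equal $2$. A stripe cluster induces two 4-cycles, and a staircase cluster induces one 8-cycle.

Put $Y=E_1AE_1$. The relation $Y^3=4Y$ holds only for stripes, because the 8-cycle has the eigenvalue $\sqrt2$. The identity $(I-\Pi)Y(Y+2I)(Y^2-2I)=0$ holds only for staircases, because the eigenvalue $2$ is double for stripes. It is a relation, since $\Pi$ is given by Eq. (S1) below, with both denominators equal to $1/2$. Hence neither pattern dominates the other.

For the second example, join a hub to every node of two hexagons and four triangles, all disjoint. Besides the hub, let $P$ have two clusters that each consist of one hexagon and two triangles. Let $Q$ have one cluster of hexagons and one of triangles. The quotient matrices agree.

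The transverse space is spanned by eigenvectors of $A$ supported on single clusters. A relation holds if it holds on the quotient and on each of these eigenvectors. Their eigenvalues form the set $\{2,1,-1,-2\}$ for both clusters of $P$ and for the hexagon cluster of $Q$. For the triangle cluster, the set is $\{2,-1\}$. Thus $P$ dominates $Q$, but $Q$ does not dominate $P$.

## II. Domination and stability

### A. Inheritance of stability

Let $v$ be the positive unit Perron eigenvector of $A$. Its eigenvalue is simple, so $vv^T$ is a polynomial in $A$ (cf. Ref. [20]). Since $\Pi_P$ commutes with $A$ and $\Pi_Pv\ne0$, we have $\Pi_Pv=v$. Therefore
$$
\Pi_P=\sum_m\frac{E_mvv^TE_m}{v^TE_mv}. \tag{S1}
$$

Suppose that $P$ dominates $Q$. Replacing the indicator matrices of $P$ by those of $Q$ then defines a homomorphism $\Psi$ on the algebra generated by $A,E_1,\dots,E_M$. It preserves the identity and commutes with transposition. Extend it to the tensor product of this algebra with $\mathbb R^{n\times n}$.

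For any element $Y$, the minimal polynomial of $Y^TY$ annihilates $\Psi(Y)^T\Psi(Y)$. Hence $\|\Psi(Y)\|\le\|Y\|$ in the spectral norm.

The relation $vv^TE_mvv^T=(v^TE_mv)\,vv^T$ shows that the denominators in Eq. (S1) are the same for $P$ and $Q$. Thus $\Psi(\Pi_P)=\Pi_Q$. The coefficients of Eq. (3) lie in the extended algebra, so $\Phi_P$ does too, and $\Psi(\Phi_P)=\Phi_Q$. This proves Eq. (4). As $P$ and $Q$ share Eq. (2), stability of $P$ implies stability of $Q$, and (a) implies (b).

### B. Basins of stable patterns

We need the standard fact [19] that an open set of trajectories settles on each stable pattern $P$. Choose $T$ such that $\|(I-\Pi_P)\Phi_P(T)\|\le1/4$ on the attractor. Near the attractor, the time-$T$ map then at least halves the distance to $\Delta_P$. Within $\Delta_P$, the attractor has arbitrarily small compact neighborhoods that are mapped into their interiors. A sufficiently thin tube over such a neighborhood is therefore mapped into itself, and its trajectories settle on $P$.

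Since (c) clearly implies (a), it remains to show that (b) implies (c).

## III. Functions that a network can compute

Let $X=(\mathbb R^k)^N$, with points $q=(q_1,\dots,q_N)$. Let $X^\circ$ be the set of points at which all $q_i$ are distinct. A *feature* is a smooth map $f:X\to\mathbb R^N$ built from the $k$ coordinate maps by finitely many operations of two kinds:

- applying the same smooth function at each node, $f_i=g(f_i^1,\dots,f_i^r)$;
- multiplying by $A$.

A function $V$ is *computable* if $(V,\dots,V)$ is a feature. A vector field is computable if its $k$ components are features. By induction, features commute with $\mathrm{Aut}(A)$, and on $\Delta_P$ they are constant on the clusters of $P$. In particular, computable functions are invariant under $\mathrm{Aut}(A)$. We establish four facts.

**(F1)** *If $f$ is a feature, then $\sum_jf_j$ is computable.*

Multiplication by $vv^T$ preserves features. Applying it to the constant feature $\mathbf 1$ shows that $v$ is a feature. So is $(1/v_i)_i$, because $v$ takes finitely many positive values. Finally, $\sum_jf_j=v_i^{-1}[vv^T(f/v)]_i$, with componentwise division.

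**(F2)** *The gradient of a computable function is computable.*

We show by induction on $f$ that $(Df)^Tf'$ is computable for every feature $f'$. This is clear for coordinate maps. For the two operations, the expression equals $\sum_a(Df^a)^T(\partial_ag\,f')$ and $(Df)^TAf'$, respectively, where we use $A^T=A$. Now take $f=V\mathbf 1$ and $f'=\mathbf 1/N$.

**(F3)** *Patterns with a given quotient matrix can be recognized locally.*

Let $b_i$ denote $q_i$ or one of its coordinates. Fix distinct values $a_1,\dots,a_M$ for it and a quotient matrix $B$. Let $\Gamma$ consist of the $b\in\{a_1,\dots,a_M\}^N$ whose level sets, in this order, form a pattern with quotient matrix $B$. Let $\delta$ be less than half the smallest distance between the $a_m$. We claim that there are:

- features $e^1,\dots,e^M$ that equal the cluster indicators of $b^*$ on the $\delta$-ball about each $b^*\in\Gamma$;
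- a computable $\chi$ with values in $[0,1]$, supported in these balls and equal to $1$ on the concentric $\delta/2$-balls.

Take $e_i^m=e_m(b_i)$, where the smooth function $e_m$ equals $1$ within $\delta$ of $a_m$ and $0$ within $\delta$ of the other values. Choose a smooth $d$ that equals $|b_i-a_m|^2$ within $\delta$ of each $a_m$ and is at least $\delta^2$ elsewhere. A cutoff function of $\sum_id(b_i)$ localizes to the balls about all points of $\{a_1,\dots,a_M\}^N$. On each such ball, the computable function
$$
\sum_{i,m,l}e_i^m\bigl[(Ae^l)_i-B_{ml}\bigr]^2
$$
is constant. It vanishes exactly when the center lies in $\Gamma$ (all $M$ values then occur, because $B$ is irreducible). To obtain $\chi$, multiply the cutoff by a smooth function of this sum that equals $1$ at zero and $0$ at its finitely many other values on the balls.

**(F4)** *Every smooth invariant function with compact support in $X^\circ$ is computable.*

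By a partition of unity and averaging, it suffices to treat $\sum_{\pi\in\mathrm{Aut}(A)}g(\pi q)$, with $g$ supported in a small ball about some $q^*\in X^\circ$. Apply (F3) with $a_m=q_m^*$ and $B=A$. Then $\Gamma$ is the orbit of $q^*$, on which $\mathrm{Aut}(A)$ acts freely. Near a point of $\Gamma$, the list $(\sum_ie_i^mq_i)_{m=1}^N$ equals the unique image $\pi q$ near $q^*$. The required function is therefore
$$
\chi\; g\Bigl(\sum_ie_i^1q_i,\dots,\sum_ie_i^Nq_i\Bigr).
$$

## IV. A potential with only the desired minima

### A. Colorings and the statement to be proved

Let $\mathcal P$ be any nonempty family of patterns. Assign a different integer, called a color, to each cluster of each $P\in\mathcal P$, never reusing a color. A *$P$-coloring* is a vector $c\in\mathbb R^N$ whose entries are colors of $P$ and whose level sets form a pattern with the quotient matrix of $P$. It is *desired* if it satisfies all relations of $P$.

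Let $S$ be the finite set of all these colorings, and let $S^+$ be the set of desired ones. Both are invariant under $\mathrm{Aut}(A)$. The patterns of the points of $S^+$ are exactly those dominated by members of $\mathcal P$.

For each undesired $P$-coloring, pick a relation $p$ of $P$ that it violates, and let $p_P$ be a positive multiple of the sum of the polynomials $p^Tp$. The value $R_c$ of $p_P$ at a $P$-coloring $c$ is positive semidefinite, and it vanishes exactly when $c$ is desired. We choose the multiple so that all nonzero eigenvalues of all $R_c$ exceed $1$.

Set $k=N+1$ and $q_i=(c_i,u_i)\in\mathbb R\times\mathbb R^N$. Let $U$ be the $N\times N$ matrix with rows $u_i$, and identify $S$ with $S\times\{0\}\subset X$. A critical point is called *second-order* if its Hessian is positive semidefinite. We will construct smooth functions $V$ and $\mu\ge1$ on $X$ such that:

- **(V1)** $f=-\nabla V/\mu$ is computable;
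- **(V2)** outside a compact set, $\mu=1$ and $V=C|q|^2/2$ for some $C>0$;
- **(V3)** the second-order critical points of $V$ are exactly the points of $S^+$, and these are nondegenerate;
- **(V4)** the set of critical points of $V$ is countable.

The function $V$ itself need not be computable. This freedom allows us to separate patterns that have the same quotient matrix.

### B. Splitting the unwanted minima

For each $P$, apply (F3) to the variable $c$ with $\delta=1/3$, obtaining a cutoff $\chi_P$. Writing $c^*$ for the center of the ball that contains $c$, define
$$
W(c)=\tfrac12|c|^2+\tfrac12\sum_P\chi_P(c)\bigl[(c-c^*)^T(I-R_{c^*})(c-c^*)-|c|^2\bigr].
$$
This function is computable, since $c^*$ and $R_{c^*}(c-c^*)$ are built from $c$, $A$, and the features $e^m$. Within distance $\delta/2$ of $S$, its only critical points are the points of $S$.

Again by (F3), there is a computable $\rho(c)\in[-1,1]$ that equals $-1$ near $S$ and $1$ outside the $\delta/4$-balls about $S$. With Frobenius norms, put
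$$
V_1=W(c)+\varepsilon\Bigl[\tfrac14\|U^TU\|^2-\tfrac12\rho(c)\|U\|^2\Bigr]. \tag{S2}
$$
This is computable by (F1), because $U^TU=\sum_iu_iu_i^T$. Its critical points satisfy
$$
UU^TU=\rho U,\qquad \nabla W=\tfrac{\varepsilon}{2}\|U\|^2\nabla\rho .
$$
The first equation gives $\|U\|^2\le N$. Since $|\nabla W|$ is bounded away from zero on the support of $\nabla\rho$, no critical point lies over that support when $\varepsilon>0$ is small. Two cases remain.

1. If $c\in S$, then $\rho=-1$ and $U=0$. The Hessian $(I-R_c)\oplus\varepsilon I$ is nondegenerate. It is positive definite exactly when $c\in S^+$.
2. Otherwise $\rho=1$. If $U$ is singular, take unit vectors $a,b$ with $a^TU=0$ and $Ub=0$. Replacing $U$ by $U+tab^T$ changes $V_1$ by $\varepsilon(t^4/4-t^2/2)$, so the critical point is not second-order.

An invertible $U$ has distinct rows. Hence the second-order critical points outside $S^+$ form a compact set $\mathcal K\subset X^\circ\setminus S$.

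The inequality $\|U^TU\|^2\ge\|U\|^4/N$ shows that $q\cdot\nabla V_1>0$ for large $|q|$. Choose a distant spherical shell and $C>0$ with $C|q|^2/2\ge V_1$ on it. Replace $V_1$ by $(1-\omega)V_1+\omega C|q|^2/2$, where $\omega$ is a function of $|q|^2$ that rises monotonically from $0$ to $1$ across the shell. The radial derivative remains positive there, so the critical points are unchanged.

### C. Draining the unwanted minima

If $\mathcal K$ is empty, we set $V_3=V_2=V_1$, $\mu=1$, and $Z=\emptyset$, and go to Sec. IV D.

Otherwise, we first deepen the desired minima, at which $V_1=0$. Surround them by small closed balls of equal radius, inside the region $\rho=-1$, on which $V_1>0$ except at the centers. Put $V_2=V_1-\vartheta(V_1)$ in these balls and $V_2=V_1$ elsewhere. Here $\vartheta$ is smooth and nonincreasing, equals a large constant near $0$, and vanishes above half the minimum of $V_1$ on the boundary spheres. Then
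$$
\nabla V_2=\mu\nabla V_1,
$$
where $\mu=1-\vartheta'(V_1)\ge1$ in the balls and $\mu=1$ elsewhere. Both $V_2$ and $\mu$ are invariant, and the critical points and their Hessians are unchanged. We choose the constant so that $V_2<\min_{\mathcal K}V_2-2$ near $S^+$.

The set $X^\circ\setminus S$ is open, dense, and connected, because $k\ge2$. For each $p\in\mathcal K$, it therefore contains a smooth path $\gamma$ with $\gamma(0)=p$ and $V_2(\gamma(1))<\min_{\mathcal K}V_2-2$. Choose $r>0$ such that it also contains the closed $2r$-neighborhood of this path. Along the path, place the descending paraboloids
$$
g_j(q)=V_2(p)-1-j/J+\kappa\,|q-\gamma(j/J)|^2,\qquad j=0,\dots,J.
$$
Taking first $\kappa$ and then $J$ large, we obtain two properties:

- **(P1)** $g_j>V_2$ at all distances from $r$ to $2r$ from the vertex of $g_j$.
- **(P2)** At the vertex of $g_j$, either $V_2$ or a paraboloid with vertex within distance $r$ is strictly smaller than $g_j$.

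Indeed, for $j<J$, the difference $g_{j+1}-g_j$ at that vertex is $-1/J+O(\kappa/J^2)$. For $j=J$, (P2) follows from the choice of $\gamma(1)$.

We also have $g_0<V_2$ near $p$. By compactness, finitely many paths suffice to ensure a third property:

- **(P3)** At each point of $\mathcal K$, some paraboloid with vertex within distance $r$ is strictly smaller than $V_2$.

Collect the paraboloids of these paths and of their images under all automorphisms. Give each a radial cutoff $\omega_j\ge0$ that equals $1$ within distance $r$ of its vertex and vanishes beyond $2r$. Define the smoothed minimum
$$
V_3=-\tau\ln\Bigl(e^{-V_2/\tau}+\sum_j\omega_je^{-g_j/\tau}\Bigr). \tag{S3}
$$
The difference $V_3-V_2$ is invariant. It is supported in a compact set $Z\subset X^\circ\setminus S$ that contains $\mathcal K$ and does not depend on $\tau$.

We claim that $V_3$ satisfies (V3) for small $\tau>0$. If not, there are second-order critical points $q_\tau\in Z$ that converge to some $q^*\in Z$ along a sequence $\tau\to0$. Among $V_2$ and the paraboloids with vertex within $2r$ of $q^*$, call *active* those with the smallest value at $q^*$.

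By (P1), active paraboloids have cutoff $1$ near $q^*$. Near $q^*$, the inactive terms contribute exponentially little to $V_3$ and its first two derivatives. Denote the active functions by $g_a$, and let $p_a\propto e^{-g_a/\tau}$ with $\sum_ap_a=1$. At $q_\tau$, the mean gradient $\sum_ap_a\nabla g_a$ is exponentially small. Differentiating Eq. (S3) twice therefore gives
$$
0\preceq\nabla^2V_3=\sum_ap_a\nabla^2g_a-\frac1\tau\sum_ap_a\nabla g_a\nabla g_a^T+o(1). \tag{S4}
$$
Taking the trace yields $\sum_ap_a|\nabla g_a|^2=O(\tau)$.

By (P2), $q^*$ is not the vertex of any active paraboloid, so the weights of all paraboloids tend to zero. Thus $V_2$ is active, its weight tends to one, and $\nabla V_2(q^*)=0$. Equation (S4) then gives $\nabla^2V_2(q^*)\succeq0$, so $q^*\in\mathcal K$. But (P3) says that $V_2$ is not active on $\mathcal K$. This contradiction proves the claim.

### D. Making the critical set countable

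Let $\chi_1$ be the product of $1+\rho$ with a nonnegative, compactly supported function of $|q|^2$ that is positive at all critical points of $V_1$. Let $\chi_2\ge0$ be smooth and invariant, compactly supported in $X^\circ\setminus S$, and positive on $Z$. Then $\chi=\chi_1+\chi_2$ vanishes near $S$ and is positive at every other critical point of $V_3$. Put
$$
V=V_3+\chi\sum_i\varphi(q_i),
$$
where $\varphi$ is a polynomial on $\mathbb R^k$ of degree less than $2N$.

For any partition of the nodes, equitable or not, consider the manifold of points with $\chi>0$ whose coincidences $q_i=q_j$ are exactly those of the partition. By Hermite interpolation, a variation of $\varphi$ can vanish at the distinct values $q_i$ and have arbitrary gradients there. Hence the gradient of $V$ along this manifold is a submersion as a function of $(q,\varphi)$.

By the parametric form of Sard's theorem, for almost every $\varphi$ the restrictions of $V$ to these finitely many manifolds have only isolated critical points. Where $\chi=0$, we also have $\nabla\chi=0$, so the only critical points there are those in $S$. This proves (V4).

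Property (V3) persists for small $\varphi$. Indeed, a limit of second-order critical points as $\varphi\to0$ is second-order for $V_3$, and $V=V_3$ near $S$. Property (V2) is immediate.

Finally, $\mu=1$ on the support of $\chi_1$, so
$$
f=-\nabla V_1-\nabla\Bigl(\chi_1\sum_i\varphi(q_i)\Bigr)-\frac1\mu\nabla\Bigl(V_3-V_2+\chi_2\sum_i\varphi(q_i)\Bigr).
$$
The function in the last parentheses is invariant and compactly supported in $X^\circ$. Without changing $f$, we can multiply $1/\mu$ by an invariant cutoff with compact support in $X^\circ$. Facts (F1), (F2), and (F4) now give (V1).

## V. Network realization and global convergence

### A. The pattern selector

The field $f+Cq$ is computable and compactly supported. Listing the multiplications by $A$ in its construction, we can write
$$
h_i^l=\psi_l(q_i,y_i^1,\dots,y_i^{l-1}),\qquad y^l=Ah^l,\qquad f_i=-Cq_i+\psi_0(q_i,y_i), \tag{S5}
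$$
with finitely many indices $l$. We include $\psi_1=1$, so that $y_i^1$ is the weighted degree of node $i$.

All $\psi_l$ can be taken bounded, with bounded derivatives. To see this, let $d$ be smooth, equal to $|q_i|^2$ for $|q_i|\le R$, at least $R^2$ elsewhere, and constant at infinity. For large $R$, multiply $f+Cq$ by a function of $\sum_id(q_i)$ that equals $1$ on its support and $0$ for $|q|\ge R$. The field is unchanged, the new factor is computed from bounded features, and all other features matter only for $|q|\le R$. The functions involved can therefore be truncated.

We now let $h$ and $y$ relax to the values (S5):
$$
\dot q_i=-Cq_i+\psi_0(q_i,y_i),\qquad
\nu\dot h_i^l=-h_i^l+\psi_l,\qquad
\nu\dot y_i^l=-y_i^l+\sum_jA_{ij}h_j^l. \tag{S6}
$$
This system, which we call the *selector*, has the form (1) with linear $H$. Write $\xi=(q,h,y)$.

Let $\eta$ be the deviation of $(h,y)$ from the values that Eq. (S5) assigns to $q$. With its blocks ordered as $h^1,y^1,h^2,\dots$, we have
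$$
\nu\dot\eta_a=-\eta_a+O\Bigl(\sum_{b<a}|\eta_b|\Bigr)+O(\nu|\dot q|).
$$
Choose a Euclidean norm that gives rapidly decreasing weights to successive blocks. Then, with $C_1$ independent of $\nu$,
$$
\eta\cdot\dot\eta\le-\frac{|\eta|^2}{2\nu}+C_1|\eta||\dot q|,\qquad |\dot q-f(q)|\le C_1|\eta|.
$$
For small $\nu$, the function $\mathcal L=V+|\eta|^2/2$ thus satisfies
$$
\dot{\mathcal L}\le-\frac{|\nabla V|^2}{\max\mu}+2C_1|\nabla V||\eta|-\Bigl(\frac1{2\nu}-C_1^2\Bigr)|\eta|^2\le-c_0\bigl(|\nabla V|^2+|\eta|^2\bigr) \tag{S7}
$$
for some $c_0>0$. The equilibria are the points with $\nabla V=0$ and $\eta=0$. They form a compact countable set $\mathcal E$.

At an equilibrium, let $\mathsf H$ be the Hessian of $V$, and put $\mathcal Q=(\delta q^T\mathsf H\,\delta q+|\eta|^2)/2$. The quadratic terms of Eq. (S7) show that the linearized flow obeys
$$
\dot{\mathcal Q}\le-c_0\bigl(|\mathsf H\delta q|^2+|\eta|^2\bigr).
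$$
If $\mathsf H$ is positive definite, the equilibrium is a hyperbolic sink. If $\mathsf H$ has a negative eigenvalue, then $-\mathcal Q$ takes positive values and is at most a constant times $|\mathsf H\delta q|^2$. It grows exponentially from any positive value, so the linearization has an eigenvalue with positive real part.

By (V3), the sinks correspond exactly to $S^+$, and all other equilibria are linearly unstable. Each sink lies in the synchrony subspace of its coloring, because features preserve that subspace.

### B. Adding the oscillators

For the classification theorem, the selector is the whole system. For the chimera theorem, we take $\mathcal P=\{P\}$, number the coherent clusters $1,\dots,M'$, and add variables $\zeta=(w,z)$ with
$$
\begin{aligned}
\dot w_i^m&=G(w_i^m)+K\Bigl[\sum_jA_{ij}w_j^m-\hat d(y_i^1)\,w_i^m\Bigr],\qquad m=1,\dots,M',\\
\dot z_i&=G(z_i)+K\sum_{m=1}^{M'}\theta_m(c_i)\,(w_i^m-z_i).
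\end{aligned} \tag{S8}
$$
The smooth function $\theta_m\in[0,1]$ equals $1$ near the $m$th color and $0$ near the other colors. The smooth bounded function $\hat d$ equals each degree of the network in a neighborhood of that degree. The coupling remains linear.

The variables $w^m$ relay a common signal by strong diffusive coupling [21]. With $L=\sup\|DG\|$ and $\lambda_2$ the smallest positive Laplacian eigenvalue, we require $K\min(1,\lambda_2)>L$.

Let $L'$ be a Lipschitz constant of Eq. (S8) with respect to $\zeta$, uniform in $\xi$, and set $L'=0$ when $\zeta$ is absent. The unstable equilibria of the selector form a compact set. After multiplying the selector's vector field by a large constant, each of them has an eigenvalue with real part greater than $L'+1$.

From now on, we allow any perturbation of $F$ and $H$ of uniform $C^1$ size at most $\beta$. Solutions exist for all positive times, since the field grows at most linearly. For small $\beta$, the value $\hat d(y_i^1)$ eventually equals the degree of node $i$. Since $z\cdot G(z)\le-|z|^2+\text{const}$, first $w$ and then $z$ become bounded by fixed constants. Thus $\zeta$ eventually stays in a fixed closed ball $\mathcal B$ centered at the origin.

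### C. Almost every trajectory reaches a sink

We first show that, for any $\delta>0$ and all sufficiently small $\beta$, every $\xi(t)$ eventually stays within $\delta$ of $\mathcal E$.

The perturbation adds at most $O(\beta)(|\nabla V|+|\eta|)$ to Eq. (S7). Hence $\mathcal L$ decreases at a definite rate outside any fixed neighborhood of $\mathcal E$, provided that $\beta$ is small. In particular, a passage from distance $\delta/2$ to distance $\delta$ from $\mathcal E$ lowers $\mathcal L$ by at least some $\ell>0$ that is independent of small $\beta$.

Cover the compact countable set $\mathcal L(\mathcal E)$ by finitely many disjoint open intervals shorter than $\ell$. After reducing $\beta$, the function $\mathcal L$ decreases at a definite rate whenever its value is outside these intervals. As it is bounded below, it eventually stays in one interval. The trajectory must subsequently come within $\delta/2$ of $\mathcal E$, and it cannot reach distance $\delta$ afterward.

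Next we apply the usual cone argument for the avoidance of saddles (cf. Ref. [22]). At an unstable equilibrium, choose $\lambda>L'+1$ that is not the real part of any eigenvalue and is smaller than the largest real part. Split differences of $\xi$ as $a+b$, where $a$ corresponds to the eigenvalues with real part greater than $\lambda$.

Consider two trajectories with $\xi$ in a small closed ball about this equilibrium and $\zeta\in\mathcal B$. In adapted norms, their difference satisfies
$$
\begin{aligned}
\tfrac{d}{dt}|a|&\ge(\lambda+2\alpha)|a|-\beta'(|a|+|b|+|\delta\zeta|),\\
\tfrac{d}{dt}|b|&\le(\lambda-2\alpha)|b|+\beta'(|a|+|b|+|\delta\zeta|),\\
\tfrac{d}{dt}|\delta\zeta|&\le(\lambda-2\alpha)|\delta\zeta|+C_2(|a|+|b|).
\end{aligned}
$$
Here $\alpha,C_2>0$ are fixed, and $\beta'$ tends to zero with $\beta$ and the radius of the ball. If $0<\kappa'\le\min(1,\alpha/C_2)$ and $2\beta'\le\alpha\kappa'$, then $\Theta=|a|-|b|-\kappa'|\delta\zeta|$ obeys $\dot\Theta\ge\lambda\Theta$.

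Two trajectories that stay in this region forever must therefore have $\Theta\le0$. The closed set of such initial conditions meets each affine subspace parallel to the $a$ directions in at most one point. By Fubini's theorem, it has measure zero. So do its preimages under the flow at integer times, since these maps are $C^1$ diffeomorphisms onto their images.

Cover $\mathcal E$ by the interiors of finitely many such balls and of arbitrarily small balls about the sinks. The set $\mathcal E$ is compact and totally disconnected. For small $\delta$, each connected component of its $\delta$-neighborhood thus lies in a single ball. Every trajectory eventually stays in one of these components. Consequently, for small $\beta$, almost every trajectory eventually stays in one of the balls about the sinks.

### D. Synchronization near a sink

Fix a sink. For the classification theorem, let $P'$ be the pattern of its coloring. For the chimera theorem, let $P'$ be obtained from that pattern by dissolving the clusters that are not coherent; Sec. VI A shows that $P'$ is equitable. In both cases, $\Pi=\Pi_{P'}$ commutes with $A$ and with the indicator matrices of the colors.

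The subspace $\Delta_{P'}$ remains invariant under the perturbation. Writing $\mathbf F$ for the full vector field and $x^\perp=(I-\Pi)x$, we obtain
$$
\dot x^\perp=\Bigl[\int_0^1(I-\Pi)\,D\mathbf F(\Pi x+sx^\perp)\,ds\Bigr]x^\perp. \tag{S9}
$$
If $x$ lies in the product of $\mathcal B$ with a Euclidean ball about the sink, then so does the segment of integration.

When $\beta=0$ and $\xi$ is at the sink, the transverse Jacobian is block triangular in $(\xi,w,z)$, with bounded off-diagonal blocks. Its diagonal blocks are as follows:

- The $\xi$ block is a constant matrix whose eigenvalues have negative real parts.
- The $w$ block has symmetric part at most $L-K\lambda_2<0$, because transverse vectors have zero sum.
- The $z$ block has symmetric part at most $L-K<0$, because transverse vectors are supported on coherent nodes.

A fixed, suitably weighted quadratic form therefore decays at a uniform exponential rate. This strict inequality persists in Eq. (S9) when $\beta$ and the ball are small. Hence $x^\perp\to0$ exponentially. Together with Sec. V C, this proves property (i) of the chimera theorem, including its robustness.

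For the classification theorem, assume (b), so that the patterns of $S^+$ are exactly the members of $\mathcal P$. Different clusters stay apart because their variables $c_i$ remain near different integers. Almost every trajectory thus settles on a member of $\mathcal P$. Each member is stable, since its hyperbolic sink persists within its synchrony subspace. By Sec. II B, no other pattern is stable. This proves (c).

## VI. Application: permanent chimeras

### A. Dissolving clusters

The dissolved partition is equitable exactly when, for every retained cluster $C_m$ and every node $j$ of a dissolved cluster $C_l$, the entry $A_{ij}$ is independent of $i\in C_m$. This says that each column of the corresponding block is constant. The column sums of the block are already equal, so the condition is that the whole block is constant. Equivalently, the retained clusters form a union of ISC sets.

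Constancy of the block can be written as $(I-\Pi_P)E_mAE_l=0$. For symmetry clusters, these are the off-diagonal transverse blocks whose vanishing characterizes the ISC grouping in Ref. [4]. By Sec. II A, the identity passes to every pattern dominated by $P$. The dissolved partition is therefore equitable at every sink.

### B. The product attractor

Let $\beta=0$. Near a sink, $\xi$ converges to that sink, and $\theta_m(c_i)$ and $\hat d(y_i^1)$ are constant. Each $w^m$ is then a separate diffusively coupled system, which synchronizes exponentially because $K\lambda_2>L$. For a coherent node of color $m$, the inequality $K>L$ gives $z_i-w_i^m\to0$ exponentially. Each incoherent node obeys $\dot z_i=G(z_i)$ exactly. Trajectories therefore approach an invariant manifold on which the flow is the product of $D$ copies of the flow of $G$.

The $\omega$-limit set of each $w^m$, and of each incoherent $z_i$, is connected and chain recurrent for $G$. It thus lies in $\Lambda$ or is one of the exceptional equilibria or periodic orbits. These are hyperbolic and unstable in the corresponding subsystem, so their stable manifolds have measure zero. Almost every trajectory therefore converges to a copy of $\Lambda^D$.

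Given a trajectory $z_j(t)$ that converges to $\Lambda$, the initial values with $z_i-z_j\to0$ form one strong stable manifold of $G$, which has measure zero. By Fubini's theorem, almost no trajectory synchronizes two incoherent nodes. This proves (ii).

### C. Persistence of chaos and incoherence

Over $\Lambda^D$, the sum $E^u$ of the unstable bundles of the $D$ factors is uniformly expanded. The derivative induced on the quotient of the tangent space by $E^u$ is bounded in forward time, because the flow directions are neutral and all remaining directions contract. Thus $E^u$ is the expanding part of a dominated splitting.

We use the following standard result [23]. After a $C^1$-small perturbation, such a splitting continues to the maximal invariant set in a small neighborhood. Its expanding bundle stays close to the original one and is tangent to strong unstable manifolds.

Apply this result to a small trapping neighborhood of $\Lambda^D$. Its maximal invariant set is an attractor with at least $D$ uniformly expanding directions, and it contains its strong unstable manifolds. By Sec. V D, it lies in $\Delta_{P'}$.

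Nodes of different colors remain apart on this attractor. For two incoherent nodes $i$ and $j$, the bundle $E^u$ contains a unit vector supported on $z_i$. The perturbed bundle therefore contains a vector with $\delta z_i\ne\delta z_j$, so the attractor is not contained in $\{x_i=x_j\}$. This proves (iii).
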